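\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corr}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{exam}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ques}{Question}[section]
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\eps}{\varepsilon}

\title{\large\bf POSITIVE KNOTS AND SHARP INEQUALITIES\\[2mm]
FOR THE CASSON INVARIANT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that a prime positive knot diagram with Casson invariant $v_2$ has at
most $2v_2+2$ crossings, and we characterize the diagrams attaining this bound.
It follows that $v_2(K)\ge c(K)/2$ for every prime positive knot $K$ other than
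a twist knot, and that $v_2(K)\ge c(K)/3$ for every positive knot. These are the
optimal forms of Stoimenow's inequality $v_2(K)\ge c(K)/4$.

We also prove the sharp inequalities $v_2\ge 2u-1\ge 2g-1$ and $v_3\ge 8v_2-4$
for the unknotting number, the genus and the Vassiliev invariant of degree $3$
of a prime positive knot.\\[1mm]
\emph{Keywords:} positive knots, Casson invariant, Vassiliev invariants, Gau\ss{}
diagrams, crossing number, unknotting number.
\end{abstract}

\tableofcontents

\section{Introduction}

A knot is positive if it has a diagram without negative crossings. Van Buskirk
\cite{VB}, for closed positive braids, and Cromwell \cite{Cr}, in general, showed
that the Conway polynomial of such a knot has no negative coefficients. For the
coefficient $v_2$ of $z^2$, the Casson invariant, the Gau\ss{} sum formula of
Polyak and Viro \cite{PV1,PV2} gives a reason: in a positive diagram, $v_2$
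counts certain pairs of crossings. How few such pairs can there be?

Stoimenow \cite[Theorem 6.1]{St1} proved that $v_2\ge c/4$ in every reduced
positive diagram with $c$ crossings. So only finitely many positive knots share
a value of $v_2$. Later he obtained estimates of the form $c\le 2v_2+O(g)$, where
$g$ is the genus \cite[\S3]{St2}. The bound $v_2\ge (c-2)/2$ and the minimality of
twist knot diagrams appear in a recent preprint of Nakamura \cite{Na}, in
connection with arborescent positive diagrams and with a conjectural
classification drawn from the tables up to $12$ crossings.

Here we answer the question for all positive diagrams. Our main result, proved
in \S\ref{scr}, is that
\begin{equation}\label{I1}
c(D)\le 2v_2(D)+2
\end{equation}
for every prime positive diagram $D$. Equality holds exactly when the
intersection graph of $D$ arises from a tree by doubling each vertex
(theorem \ref{main}). An analysis of the diagrams within one crossing of this
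bound then gives, for every positive knot $K$,
\begin{equation}\label{I2}
c(K)\le 2v_2(K)+\tw(K),
\end{equation}
where $\tw(K)$ is the number of twist knots, trefoils included, among the prime
summands of $K$ (theorem \ref{knots}). Thus the largest crossing number of a
positive knot with $v_2=n\ge1$ is $3n$. For prime knots it is $2n+1$, and for
prime knots other than twist knots it is $2n$ as soon as $n\ge4$.

The proof in \cite{St1} removes one simple loop at a time. We instead split the
diagram at a crossing that is linked with as few others as possible, whether or
not it bounds a simple loop. This splitting is studied in \S\ref{ssp}.

In \S\ref{sun} we use it again to show $v_2\ge 2u-1\ge 2g-1$ for prime positive
knots, which improves the inequalities $v_2\ge u$ and $v_2\ge g$ of
\cite[Theorem 6.2]{St1}. (For closed positive braids on a fixed number of strands
there are quadratic bounds; see \cite[\S8]{St1} and Baader--Lewark \cite{BL}.)
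In \S\ref{sv3} we prove $v_3\ge 8v_2-4$ for prime positive knots. The earlier
bounds are $v_3\ge\frac83v_2$ \cite[Proposition 7.2]{St1} and Ito's $v_3\ge4v_2$
\cite[\S3.3]{It}. One family of diagrams, given in example \ref{path}, shows that
\eqref{I1} and the bounds on $u$, $g$ and $v_3$ are optimal for every value of
$v_2$. We also give counterexamples to conjectures 3.1 and 6.1 of \cite{St1}, and
close with some questions in \S\ref{squ}.

\medskip\noindent{\bf Notation.}
Diagrams are oriented and lie on the sphere. For a knot $K$ we write $c(K)$,
$g(K)$, $u(K)$ for its crossing number, genus and unknotting number. For a diagram
$D$, $c(D)$ is its number of crossings, and $u(D)$ is the least number of them
that must be switched to obtain a diagram of the unknot. With $\nabla$ the
Conway polynomial and $V$ the Jones polynomial, $v_2$ is the coefficient of $z^2$
in $\nabla$ and $v_3=-\frac13V''(1)-\frac19V'''(1)$, as in \cite{St1}. Both are
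additive under connected sum, and the positive trefoil has $v_2=1$, $v_3=4$.

\section{Positive diagrams and Gau\ss{} sums}

\begin{defi}
The \emph{Gau\ss{} diagram} of a knot diagram $D$ is its parametrizing circle
together with one chord for each crossing. The chord joins the two preimages of
the crossing, called its \emph{over-end} and \emph{under-end}. We identify a
crossing with its chord. Reading the ends along the circle gives the
\emph{Gau\ss{} word}.

Two chords are \emph{linked} if their ends alternate. The \emph{intersection
graph} $G(D)$ has the chords as vertices and the linked pairs as edges, and the
\emph{valence} of a chord is its valence in $G(D)$. Two chords are \emph{twins}
if every third chord is linked with both or with neither of them.
\end{defi}

\begin{defi}
A crossing of valence $0$ is \emph{reducible}, and a diagram without such
crossings is \emph{reduced}. We call $D$ \emph{prime} if $G(D)$ is connected and
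has more than one vertex. In general, each component of $G(D)$ with more than
one vertex forms the Gau\ss{} diagram of a prime diagram. These diagrams are the
\emph{factors} of $D$, and the knot of $D$ is the connected sum of their knots.
\end{defi}

The ends of a chord $p$ divide the circle into two open arcs, the \emph{halves}
of $p$. They parametrize the two components of the link obtained by smoothing
$p$. The next lemma is a slight extension of \cite[Exercise 6.1]{St1}.

\begin{lemma}[balance]\label{bal}
Let $D$ be positive, and let $H,H'$ be disjoint halves, of the same chord or of
two chords. Then exactly half of the chords joining $H$ to $H'$ have their
over-end in $H$. In particular all valences are even, and two unlinked chords
have an even number of common neighbours in $G(D)$.
\end{lemma}

\begin{proof}
Smooth the one or two crossings. Then $H$ and $H'$ become components of a
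positive link diagram. Their linking number is the number of crossings where $H$
passes over $H'$, and also the number where it passes under.
\end{proof}

Two crossings form a \emph{bigon} if they are the corners of a two-sided region.
In a positive diagram we can \emph{remove} a bigon by switching one of its
crossings and making a Reidemeister II move. This deletes the two chords from the
Gau\ss{} diagram.

\begin{lemma}\label{big}
Let $D$ be prime. Let $E,E'$ be disjoint closed arcs of the circle, each running
between an end of $a$ and an end of $b$. Suppose that no chord has exactly one end
in the interior of $E$, and that the same holds for $E'$. Then $a$ and $b$ form a
bigon.
\end{lemma}

\begin{proof}
Chords inside $E$ or $E'$ would be linked only among themselves, so there are
none. Hence $E\cup E'$ is mapped to a simple closed curve, met by the rest of $D$
only at the corners $a$ and $b$. At each corner the two other branches lie on one
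side of this curve. The side is the same at $a$ and at $b$, since otherwise $a$
would be reducible.
\end{proof}

Choose a base point on the circle, and denote the ends of a chord $x$ by
$x_1<x_2$. Call $x$ \emph{descending} if $x_1$ is its over-end, and
\emph{ascending} otherwise. A pair $(x,y)$ is \emph{admissible} if $x$ is
descending, $y$ is ascending and $x_1<y_1<x_2<y_2$. The Polyak--Viro formula
\cite[Theorem 1.A]{PV2} says that, for any diagram and base point,
\begin{equation}\label{PV}
v_2=\sum_{(x,y)\text{ admissible}}w_xw_y ,
\end{equation}
where $w_x=\pm1$ is the sign of $x$. It also holds with `ascending' and
`descending' exchanged. If we put the base point just before an over-end,
lemma \ref{bal} shows that $v_2\ge1$ for a prime positive diagram. So all factors
of a positive diagram are knotted, and a reduced positive diagram of a prime knot
is prime.

Finally, let $K_-$ arise from $K_+$ by switching a positive crossing, and let its
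smoothing have components $K',K''$ with linking number $k$. Then
\begin{align}
v_2(K_+)-v_2(K_-)&=k,\label{sk2}\\
v_3(K_+)-v_3(K_-)&=4\Bigl(v_2(K_+)-v_2(K')-v_2(K'')+\binom k2\Bigr).\label{sk3}
\end{align}
The first relation comes from the skein relation for $\nabla$. The second is
Lescop's crossing change formula for $w_3=-v_3/8$ (see \cite{Le,IW}), rewritten
by means of the first.

\section{Splitting a diagram at a crossing}\label{ssp}

In this section $D$ is a prime positive diagram and $p$ is a crossing of valence
$2m$. Let $U$ be the half of $p$ that starts at its over-end, and let $W$ be the
other half. Both are ordered by the orientation.

We call the chords linked with $p$ \emph{transversals}. Let $A$ be the set of
those with over-end in $U$, and $B$ the set of the others, so that $|A|=|B|=m$.
The positions of the ends in $U$ and in $W$ give two orders $<_U$ and $<_W$ on the
transversals. Write $a\prec b$ if $a<_Ub$ and $a<_Wb$. Two transversals are linked
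exactly when they are comparable under $\prec$. Put
\[
N_+=\#\{(a,b)\in A\times B: a\prec b\},\quad
N_-=\#\{(a,b)\in A\times B: b\prec a\},\quad N=N_++N_-.
\]

A chord $q$ with both ends in $U$, or both in $W$, is \emph{inner}. Let $C_q$ be
its half contained in $U$ or $W$. We say that $q$ \emph{covers} the transversals
that have an end in $C_q$. By lemma \ref{bal} it covers equally many from $A$ and
from $B$; denote this number by $l_q$. Call $q$ \emph{good} if it lies in $U$ and
begins with its over-end, or lies in $W$ and begins with its under-end. Otherwise
call it \emph{bad}.

The inner chords form the Gau\ss{} diagrams of two positive knot diagrams $D_U$
and $D_W$. We call the factors of these two diagrams \emph{blocks}. Let $r$ be the
number of blocks, and $t$ the total number of reducible crossings of $D_U$ and
$D_W$. For a block $Q$ put $\lambda_Q=\sum_{q\in Q}l_q$. Define the integer $X$ by
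\begin{equation}\label{X}
v_2(D)=m+X+\sum_Qv_2(Q).
\end{equation}

\begin{rem}\label{sym}
Turning the diagram over exchanges over-ends and under-ends and keeps it
positive. This swaps $U$ and $W$, and preserves $A$, $B$ and $\prec$. Turning it
over and also reversing the orientation preserves $U$ and $W$, swaps $A$ and $B$,
and reverses both orders. Both operations preserve goodness and the pairs counted
by $N_+$. The words `by symmetry' will refer to them.
\end{rem}

\begin{lemma}\label{count}
We have
\begin{equation}\label{XX}
X=N_++\sum_{q\text{ good}}l_q\qquad\text{and}\qquad
2X=N-m+\sum_{q\text{ inner}}l_q .
\end{equation}
\end{lemma}

\begin{proof}
Put the base point just before the over-end of $p$. The admissible pairs of two
inner chords contribute $v_2(D_U)+v_2(D_W)=\sum_Qv_2(Q)$ to \eqref{PV}. With
$a\in A$ and $b\in B$, the other admissible pairs are the $m$ pairs $(p,b)$, the
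pairs $(q,b)$ with $q$ a good chord in $U$ covering $b$, the pairs $(a,q)$ with $q$
a good chord in $W$ covering $a$, and the pairs $(a,b)$ with $a\prec b$. This gives
the first formula.

In the other version of \eqref{PV} the chord $p$ occurs in no pair, and we obtain
$m+X=N_-+\sum_{q\text{ bad}}l_q$. Adding the two gives the second formula.
\end{proof}

\begin{lemma}\label{loc}
Let $x$ be an inner chord in $W$, and let $a$ be a transversal whose end in $W$
comes after $C_x$. Let $Y$ be the set of inner chords that are linked with $x$ and
cover $a$. Let $Z$ be the set of transversals $a'<_Ua$ covered by $x$. Then
\[
\#\{\text{bad chords in }Y\}-\#\{\text{good chords in }Y\}=|Z\cap A|-|Z\cap B| .
\]
\end{lemma}

\begin{proof}
The chords joining $C_x$ to the half of $a$ disjoint from $C_x$ are those of
$Y\cup Z$. The ones with under-end in $C_x$ are the good chords of $Y$ and the
chords of $Z\cap A$. Apply lemma \ref{bal}.
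\end{proof}

\begin{lemma}\label{blk}
Every block $Q$ contains a good chord and a bad chord with $l_q>0$. In particular
$\lambda_Q\ge2$ and $X\ge r$. If $\lambda_Q=2$, these two chords are twins in $Q$.
\end{lemma}

\begin{proof}
Suppose first that $l_q>0$ for all $q\in Q$. Apply lemma \ref{bal}, in the diagram
$Q$, to the chord of $Q$ that begins first. It shows that half of the neighbours of
this chord are good and half are bad.

Otherwise, as $D$ and $Q$ are prime, there are linked chords $x,y\in Q$ with
$l_x=0<l_y$. Take a transversal $a$ covered by $y$. By symmetry we are in the
situation of lemma \ref{loc}, with $Z=\varnothing$ and $y\in Y\subset Q$. So $Y$
contains a good and a bad chord, and both are linked with $x$. This holds for
every such pair $x,y$, which also proves the last claim.
\end{proof}

\begin{lemma}\label{min}
Suppose that $p$ has minimal valence in $D$. Then $l_q=m$ for each of the $t$
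reducible crossings of $D_U$ and $D_W$. Moreover $X\ge\binom m2$. If $X=\binom m2$,
then any two chords of $A$ are linked, and so are any two chords of $B$.
\end{lemma}

\begin{proof}
A reducible crossing $q$ of $D_U$ or $D_W$ has valence $2l_q\le 2m$ in $D$, so
$l_q=m$. Let $M\le 2\binom m2$ be the number of linked pairs within $A$ or within
$B$. Summing the valences of the $2m$ transversals and using \eqref{XX}, we get
\[
4m^2\le 2m+2\sum_q l_q+2N+2M=4m+4X+2M .
\]
Hence $X\ge2\binom m2-M/2$, which gives the remaining claims.
\end{proof}

\section{The Casson invariant and the crossing number}\label{scr}

\begin{defi}
Take a tree with at least two vertices. Replace each vertex by two non-adjacent
vertices, and each edge by the four edges between the corresponding pairs. We
call the result a \emph{doubled tree}.
\end{defi}

We need two properties of doubled trees. First, there are at least four vertices
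of valence $2$, and the two neighbours of any such vertex are non-adjacent.
Second, any given pair of twins can be regarded as the double of a vertex of the
tree. Indeed, twins are non-adjacent, because the graph has no triangles and no
vertices of valence $1$. So if they come from different vertices of the tree, these
are leaves with a common neighbour, and the four vertices coming from them may be
paired in any way.

\begin{theo}\label{main}
Every prime positive diagram $D$ satisfies $c(D)\le 2v_2(D)+2$. Equality holds if
and only if $G(D)$ is a doubled tree.
\end{theo}

\begin{proof}
Put $e(D)=2v_2(D)+2-c(D)$. We prove by induction on $c(D)$ that
\begin{itemize}
\item[(a)] $e(D)\ge0$;
\item[(b)] $e(D)=0$ if and only if $G(D)$ is a doubled tree;
\item[(c)] if $e(D)=1$, then outside any pair of twins there is a chord of
valence $2$.
\end{itemize}
Split $D$ at a crossing $p$ of minimal valence $2m$. For a block $Q$ put
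$\eps_Q=e(Q)+\lambda_Q-2$. By induction and lemma \ref{blk}, $\eps_Q\ge0$. Moreover,
\begin{equation}\label{leaf}
\text{if $\eps_Q\le1$, then some $x\in Q$ has $l_x=0$ and valence $2$ in $D$.}
\end{equation}
For if $e(Q)=0$ and $\lambda_Q\le3$, then $Q$ has at least four chords of valence
$2$, and at most three of them have $l_x>0$. If $e(Q)=1$ and $\lambda_Q=2$, use
lemma \ref{blk} and (c).

We have $c(D)=1+2m+t+\sum_Qc(Q)$. From \eqref{X}, and then from \eqref{XX} and
lemma \ref{min}, we obtain
\begin{align}
e(D)&=1-t+2(X-r)+\sum_Qe(Q)\label{e1}\\
&=(t-1)(m-1)+N+\sum_Q\eps_Q.\label{e2}
\end{align}

\emph{Case 1: $m\ge2$.} Then $G(D)$ is not a doubled tree, and it suffices to show
$e(D)\ge2$. Suppose $e(D)\le1$. By \eqref{leaf}, every block has $\eps_Q\ge2$.

Let $t\ge1$. Then \eqref{e2} gives $r=0$ and $(t-1)(m-1)+N\le1$, while
$(t-1)m+N=2X\ge2$ by lemma \ref{min}. This forces $t=m=2$, $N=0$ and $X=1$.

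Let $t=0$. Since $X\ge r$, \eqref{e1} gives $X=r$ and $e(Q)=0$ for all $Q$. So
$\lambda_Q\ge4$ for all $Q$, and \eqref{XX} yields $2X\ge N-m+4X$. Hence
$m\ge N+2X\ge N+m(m-1)$. This forces $m=2$, $N=0$ and $X=r=1$.

In both situations $N=0$, $X=\binom m2$ and $r\le1$. By symmetry assume that $U$
contains no block. Its inner chords, if any, cover all transversals and are
nested. So the innermost $C_q$, or $U$ itself, is a simple closed curve passing
through all transversals. The arc $W$ crosses this curve alternately inward and
outward. As all crossings are positive, $A$ and $B$ alternate along $W$. Since
$N=0$, transversals consecutive in $W$ are unlinked, so $<_U$ is the reverse of
$<_W$. Then no two transversals are linked, contradicting lemma \ref{min}.

\emph{Case 2: $m=1$.} Let $a,b$ be the transversals. Every inner chord covers both
or neither, and $N$ is $1$ or $0$ according as $a,b$ are linked or not. Now
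\eqref{e2} reads
\begin{equation}\label{e3}
e(D)=N+\sum_Q\eps_Q ,
\end{equation}
which proves (a).

Suppose $e(D)=0$. Then $a,b$ are unlinked, and every block has a doubled tree as
its graph and has $\lambda_Q=2$. The neighbours of $a$, and of $b$, are $p$, the
$t$ reducible crossings, and one pair of twins in each block. Each such pair may
be regarded as a doubled vertex. The number $t+1$ is even, because the valence of
$a$ is even. So $G(D)$ is a doubled tree: the vertex $\{a,b\}$ is joined to
$(t+1)/2$ leaves and to one vertex of the tree of each block. Conversely, let
$G(D)$ be a doubled tree. Then $N=0$, the blocks come from subtrees, and all
$\lambda_Q=2$, so $e(D)=0$. This proves (b).

Suppose $e(D)=1$. If $r\ge1$, then \eqref{leaf} gives a chord $x$ of valence $2$
that is not linked with $a$. The chords $x$ and $p$ are not twins, so (c) holds. If
$r=0$, then $a,b$ are linked and $t$ is even. There are then at least three chords
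of valence $2$: these are $p,a,b$ if $t=0$, and $p$ and the inner chords if $t\ge2$.
Again (c) holds.
\end{proof}

\begin{corr}\label{comp}
A reduced positive diagram with $f$ factors has at most $2v_2+2f$ crossings.
\qed
\end{corr}

Since $f\le v_2$ and $f\le g$, this contains both $c\le4v_2$ and $c\le2v_2+2g$.

To pass from diagrams to knots we use the second reduction move of
\cite[\S2]{St1}. It applies when a simple loop, read as $p\,a\,b\,p$, is crossed by
one strand, read as $b\,a$. It untwists the loop and replaces the three positive
crossings by a positive bigon. In terms of rational tangles it is the identity
$\frac12-1=-\frac12$.

\begin{lemma}\label{red}
Let $D$ be a prime positive diagram. Suppose that a chord $p$ of valence $2$ has
unlinked neighbours $a,b$. Then the knot of $D$ has a positive diagram with
$c(D)-1$ crossings.
\end{lemma}

\begin{proof}
No inner chord covers just one of $a,b$, so they form a bigon by lemma \ref{big}.
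Smooth $p$ and pull the two curves apart at this bigon. They become disjoint, and
we can separate them by a simple closed curve passing once through the site of $p$
and once through that of the bigon. Hence $D$ is a cyclic sum of four tangles: the
crossing $p$, a tangle containing the crossings of $D_U$, the clasp $\{a,b\}$, and
a tangle containing the crossings of $D_W$. A flype, which preserves signs, brings
$p$ next to the clasp. The two strands of the clasp are still read as $a\,b$ and
$b\,a$, so the second reduction move applies.
\end{proof}

For $n\ge1$ let $T_n$ be the positive twist knot, whose standard diagram has the
Gau\ss{} word
\begin{equation}\label{twist}
x_1\cdots x_{2n-1}\;a\,b\;x_{2n-1}\cdots x_1\;a\,b .
\end{equation}
Up to mirror images these are the knots $3_1,5_2,7_2,\dots$. Switching $a$ shows that
$v_2(T_n)=n$ and $v_3(T_n)=2n(n+1)$. Recall that $\tw(K)$ counts the prime summands
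of $K$ of the form $T_n$.

\begin{theo}\label{knots}
Every positive knot $K$ has a positive diagram with at most $2v_2(K)+\tw(K)$
crossings. In particular, a prime positive knot satisfies $c(K)\le2v_2(K)$ unless
it is a twist knot.
\end{theo}

\begin{proof}
Take a positive diagram of $K$ with the fewest crossings. It is reduced, and
lemma \ref{red} applies to none of its factors. It suffices to show that a factor
$D$ with $e(D)\le1$ has the form \eqref{twist}.

By case 1 above, $D$ has a chord $p$ of valence $2$. Its neighbours $a,b$ are linked,
so $N=1$. By \eqref{e3}, every block has $\eps_Q=0$, and its graph is a doubled
tree. If there were a block, \eqref{leaf} would give a chord of valence $2$ in $D$
with unlinked neighbours, and lemma \ref{red} would apply. So there is no block.
Then $p$ and the inner chords are pairwise unlinked, and all are linked with $a$
and $b$. Their number is odd, since the valence of $a$ is even. This is
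\eqref{twist}.
\end{proof}

We now show that these results are optimal.

\begin{exam}\label{path}
Let $D_0$ be the trivial diagram and $D_1$ the positive diagram with word
$a_1b_1b_1a_1$. Obtain $D_n$ from $D_{n-1}$ by the substitution
\[
a_{n-1}b_{n-1}\ \longmapsto\ a_nb_n\,a_{n-1}b_{n-1}\,b_na_n .
\]
This can be realized in the plane. The two edges just before and after the subword
lie on a common region, so we can push one across the other and make both new
crossings positive. For $n\ge2$, $G(D_n)$ is the doubled path on $n$ vertices.
(Using any earlier pair $a_ib_i$ in the substitution, one obtains every doubled
tree.) The knot of $D_n$ is then prime, because prime positive diagrams represent
prime knots \cite{Oz}.

Switching $a_n$ gives $D_{n-1}$, and smoothing it gives the connected sum of
$D_{n-2}$ with the positive Hopf link. So
$\nabla(D_n)=\nabla(D_{n-1})+z^2\nabla(D_{n-2})$. Together with \eqref{sk3}, this
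gives for $n\ge2$
\[
c(D_n)=2n,\quad v_2(D_n)=n-1,\quad v_3(D_n)=8n-12,\quad
\deg\nabla(D_n)=2\lfloor n/2\rfloor .
\]
The second reduction move at $b_n$ deletes this chord and makes $a_{n-1},b_{n-1}$
linked. It yields a prime positive diagram $D_n'$ of the same knot with $2n-1$
crossings.
\end{exam}

\begin{exam}\label{alt}
For $i,j\ge1$ take the plane graph formed by three paths of lengths $2$, $2i$, $2j$
with common endpoints, and double one edge in each of the last two paths. This
graph is bipartite and $2$-connected. So it is the checkerboard graph of a prime
diagram that is both alternating and positive, and has $2i+2j+4$ crossings. A
crossing on the first path is linked exactly with the four crossings on the doubled
edges, and switching it gives $T_i\#T_j$. By \eqref{sk2}, $v_2=i+j+2$. For $i=j=1$
the knot is $8_{15}$.
\end{exam}

\begin{corr}
Let $n\ge1$. The maximal crossing number of a positive knot with $v_2=n$ is $3n$,
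and it is attained only by the connected sum of $n$ positive trefoils. Among prime
knots the maximum is $2n+1$, attained only by $T_n$. Among the other prime knots it
is $2n$ if $n\ge4$.
\end{corr}

\begin{proof}
The proof of theorem \ref{knots} gives $c(K)\le 2v_2(K)+s$, where $s$ is the number
of factors of the form \eqref{twist}. Every factor has $v_2\ge1$. So $s\le v_2(K)$,
with equality only if all factors are trefoils. This gives the upper bounds and the
uniqueness claims.

The bounds are attained by sums of trefoils, by $T_n$, and by example \ref{alt}.
Here we use that reduced alternating diagrams have minimal crossing number
\cite{Ka,Mu,Th}, and that prime alternating diagrams represent prime knots
\cite{Me}.
\end{proof}

Thus every prime positive knot with $v_2\le n$, apart from $T_n$, occurs in the
tables up to $2n$ crossings. This agrees with the values for $11$ and $12$ crossings
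recorded in \cite[Remark 5.7]{Na}.

\section{Unknotting numbers}\label{sun}

\begin{theo}\label{unk}
Every prime positive diagram $D$ satisfies $2u(D)\le v_2(D)+1$.
\end{theo}

If $D$ has no bigon, we will turn it into the connected sum of $D_U$ and $D_W$ by $m$
crossing changes, as is done for braids in \cite{BL}. For this we need a better
estimate of $X$.

\begin{lemma}\label{nobig}
Let $D$ be a prime positive diagram without bigons, split at a crossing $p$ of
minimal valence $2m$. Then $X\ge r+m-1$.
\end{lemma}

\begin{proof}
For a block $Q$ let $J_Q$ be the union of the closures of the arcs $C_q$, $q\in Q$.
This is an arc, and no inner chord has exactly one end in it. For two blocks in the
same half, either these arcs are disjoint, or one of them lies between two
consecutive chord ends of the other block.

\emph{Step 1: at least three transversals end in each $J_Q$.} Let $Q$ lie in $W$, and
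choose $q\in Q$ with $l_q>0$. Suppose that only two transversals $\alpha,\beta$ end in
$J_Q$. Then $q$ covers both. A chord with exactly one end between $\alpha$ and $\beta$
in $W$ would be inner and cover exactly one transversal, which is impossible.

Now let a chord have exactly one end between $\alpha$ and $\beta$ in $U$. It has no end
in $J_Q$, so one of its halves is disjoint from $J_Q$. This half is joined to $C_q$ by
exactly one chord, namely $\alpha$ or $\beta$, contrary to lemma \ref{bal}. So there
is no such chord either. By lemma \ref{big}, $\alpha$ and $\beta$ form a bigon, a
contradiction.

\emph{Step 2.} Call a block $Q$ \emph{tight} if the sum of the $l_q$ over its good
chords is $1$. It then has a single good chord $q$ with $l_q>0$, and $q$ covers just
one $\alpha\in A$ and one $\beta\in B$. We construct a pair $\pi(Q)$ counted by $N_+$,
whose chords both end in $J_Q$, and which contains $\alpha$ or $\beta$. In addition,
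one of the following will hold:
\begin{itemize}
\item[(i)] two chords of $A$, or two chords of $B$, are unlinked;
\item[(ii)] $\pi(Q)=(\alpha,\beta)$, and some transversal lies between $\alpha$ and
$\beta$ in the half of $p$ that does not contain $Q$.
\end{itemize}

By step 1, some chord of $Q$ covers a transversal other than $\alpha,\beta$, whereas
$q$ does not. So there are linked chords $x,y\in Q$ such that $y$ covers such a
transversal and $x$ does not. By symmetry, assume that $Q$ lies in $W$, and that $y$
begins in $C_x$ and ends after it.

Let $a\ne\alpha,\beta$ be any transversal covered by $y$. It comes after $C_x$, and
all chords of $Q$ covering it are bad. So the left side in lemma \ref{loc} is
positive, while $Z\subset\{\alpha,\beta\}$. Hence $Z=\{\alpha\}$. It follows that $x$
covers $\alpha$, therefore also $\beta$, and that
\[
\alpha<_Ua<_U\beta .
\]
If some such $a$ lies in $B$, then $\alpha\prec a$, and $a$ is not linked with $\beta$.
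We put $\pi(Q)=(\alpha,a)$, and (i) holds. Otherwise all such $a$ lie in $A$. Since
$y$ covers equally many chords of $A$ and of $B$, it then covers $\beta$ but not
$\alpha$. Thus $\alpha<_W\beta$, and so $\alpha\prec\beta$. We put
$\pi(Q)=(\alpha,\beta)$, and (ii) holds.

\emph{Step 3.} Different tight blocks $Q,Q'$ in the same half receive different pairs.
Otherwise $J_{Q'}$, say, lies between two consecutive chord ends of $Q$, and contains
an end of the chord $\alpha$ or $\beta$ belonging to $Q$. Then $J_{Q'}\subset C_q$,
contradicting step 1.

One of the two halves contains at least $r/2$ blocks. Each of these contributes at
least $2$ to the first formula in \eqref{XX}, counting $\pi(Q)$ if $Q$ is tight. Every
other block contributes at least $1$. Hence $X\ge3r/2$.

If $X=\binom m2$, then lemma \ref{min} excludes (i). So the chords of $\pi(Q)$ are
consecutive transversals in the half containing $Q$, and not in the other half. Then
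$\pi$ is injective on all tight blocks, and $X\ge2r$.

Now suppose that $X\le r+m-2$. If $X=\binom m2$, we get $r\le m-2$, and hence
$\binom m2\le2m-4$. If $X>\binom m2$, we get $r\le2m-4$, and hence
$\binom m2+1\le3m-6$. These inequalities read $m^2-5m+8\le0$ and $m^2-7m+14\le0$,
and neither has a real solution.
\end{proof}

\begin{proof}[Proof of theorem \ref{unk}]
We use induction on $c(D)$. At the same time we prove that, whenever $D'$ arises
from $D$ by removing a bigon,
\begin{equation}\label{two}
u(D)+u(D')\le v_2(D).
\end{equation}
Since $u(D)\le u(D')+1$, this implies the theorem for diagrams with a bigon.

\emph{Case 1: $D$ has no bigon.} Split $D$ at a crossing of minimal valence $2m$.
Switching the chords of $B$ puts $U$ above $W$. The diagram then represents the
connected sum of $D_U$ and $D_W$, and this remains so when inner chords are switched.
Hence $u(D)\le m+\sum_Qu(Q)$. By induction, \eqref{X} and lemma \ref{nobig},
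\[
2u(D)\le2m+r+\sum_Qv_2(Q)=v_2(D)+m+r-X\le v_2(D)+1 .
\]

\emph{Case 2: $D'$ arises by removing a bigon $\{a,b\}$.} Let $2k$ be the valence of
$a$, so that $v_2(D)=v_2(D')+k$. Let $Q_1,\dots,Q_s$ be the factors of $D'$. Let
$\Lambda$ be the set of chords of $D'$ linked with $a$, or equivalently with $b$. By
lemma \ref{bal}, a chord of $D'$ outside $\Lambda$ has an even number of neighbours in
$\Lambda$. Every $Q_i$ meets $\Lambda$, as $D$ is prime, and therefore does so in at
least two chords. So $k\ge s$. If $k>s$, then by induction
\[
u(D)+u(D')\le1+2u(D')\le1+s+v_2(D')\le v_2(D).
\]

Let $k=s$. Then $a,b$ are unlinked, and $\Lambda$ consists of two chords $q_i,q_i'$
from each $Q_i$. By the parity just noted, $q_i$ and $q_i'$ are twins in $D$. We claim
that they form a bigon.

Deleting the two sides of the bigon $\{a,b\}$ leaves two arcs of the circle, and
$\Lambda$ is the set of chords joining them. Let $E,E'$ be their subarcs between the
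ends of $q_i$ and $q_i'$. As these are twins, every other chord has an even number of
ends in $E\cup E'$. A chord joining $E$ to $E'$ would lie in $\Lambda$. It would also be
linked with $q_i$ or separate $q_i$ from $q_i'$, and so it would lie in $Q_i$. There is
no such third chord, and lemma \ref{big} proves the claim.

Removing these $s$ bigons makes $a$ and $b$ reducible, and turns each $Q_i$ into a
diagram $Q_i'$. So $u(D)\le s+\sum_iu(Q_i')$, while $u(D')\le\sum_iu(Q_i)$. By
\eqref{two} for the $Q_i$,
\[
u(D)+u(D')\le s+\sum_iv_2(Q_i)=v_2(D).\qedhere
\]
\end{proof}

Positive knots satisfy $g\le u$; see \cite[\S4]{St1} and \cite{Ru}. Summing
theorem \ref{unk} over the factors of a positive diagram therefore gives the following.

\begin{corr}
A positive knot $K$ with $f$ prime summands satisfies
\[
2g(K)\le2u(K)\le v_2(K)+f .
\]
\end{corr}

For the knots of example \ref{path}, the degree of $\nabla$ gives
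$g\ge\lfloor n/2\rfloor$. Hence they have $g=u=\lfloor(v_2+1)/2\rfloor$, and the bound for
prime knots is optimal for every value of $v_2$.

\section{Relations between $v_2$ and $v_3$}\label{sv3}

Fix a base point on a positive diagram $D$, and write $C_x$ for the arc $(x_1,x_2)$.
Let $k_z$ be the number of admissible pairs containing the chord $z$. For a descending
chord $p$ and an ascending chord $y$ with $p_2<y_1$, let $\ell(p,y)$ be the number of
descending chords joining $C_p$ to $C_y$. By lemma \ref{bal} this is also the number of
ascending ones.

The next identity is a version, for positive diagrams, of the formula of Chmutov and
Polyak \cite{CP} from which Ito \cite{It} deduced $v_3\ge4v_2$. We include a proof.

\begin{lemma}\label{CP}
In a positive diagram,
\[
\frac{v_3}4=v_2+\sum_z\binom{k_z}2+\sum_{(p,y)}\ell(p,y).
\]
\end{lemma}

\begin{proof}
Switch the descending chords one at a time, in the order of their first ends. The
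last diagram is unknotted. Just before $p$ is switched, the admissible pairs are the
admissible pairs $(x,y)$ of $D$ with $x_1\ge p_1$, and their crossings are still
positive. So the linking number in \eqref{sk2} is $k_p$. By \eqref{PV} and \eqref{sk3},
switching $p$ lowers $v_3/4$ by $k_p+\binom{k_p}2+n_p$. Here $n_p$ is the number of
admissible pairs $(x,y)$ of $D$ with $x_1>p_1$ in which $x$ or $y$ is linked with $p$.

The $k_p$ sum to $v_2$. The triples $(p,x,y)$ with $y$ linked with $p$ correspond to
choices of two admissible pairs with the same ascending chord. Their number is the sum of
$\binom{k_y}2$ over the ascending chords $y$. In the other triples we have $p_2<y_1$, and
$x$ joins $C_p$ to $C_y$. Their number is $\sum\ell(p,y)$.
\end{proof}

\begin{theo}\label{thv3}
Every prime positive diagram $D$ satisfies $v_3(D)\ge8v_2(D)-4$.
\end{theo}

\begin{proof}
Define a graph $\Gamma$ whose vertices are the $v_2$ admissible pairs. Join two pairs if
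they share a chord. Further, for each $(p,y)$ with $\ell(p,y)>0$, choose a descending
chord $x$ and an ascending chord $x'$ joining $C_p$ to $C_y$. Add an edge between the
admissible pairs $(p,x')$ and $(x,y)$. By lemma \ref{CP}, $\Gamma$ has at most $v_3/4-v_2$
edges. So it suffices to prove that $\Gamma$ is connected.

Let $S$ be the set of chords occurring in one component of $\Gamma$. Different components
give disjoint sets. For $z\in S$ we claim:
\begin{itemize}
\item[1)] if $p$ is descending and $p_1<z_1<p_2<z_2$, then $p\in S$;
\item[2)] if $y$ is ascending and $z_1<y_1<z_2<y_2$, then $y\in S$.
\end{itemize}
Consider 1). If $z$ is ascending, then $(p,z)$ is admissible. If $z$ is descending, choose
an admissible pair $(z,y)$. Either $y_1<p_2$ and $(p,y)$ is admissible, or $p_2<y_1$ and
$z$ shows that $\ell(p,y)>0$. In all cases $p\in S$. Claim 2) follows in the same way, with
the circle read backwards.

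The set $S$ spans a connected subgraph of $G(D)$, so the arcs $[z_1,z_2]$ with $z\in S$
unite to an arc $J$. A chord with exactly one end in $J$ is linked with a chord of $S$, but
does not belong to $S$. By 1) and 2), its end in $J$ is its over-end.

Suppose that some chord has no end in $J$. As $D$ is prime, there is such a chord $q$ that
is linked with a chord having an end in $J$. This end lies in $C_z$ for some $z\in S$. Let
$H$ be the half of $q$ disjoint from $J$. Then at least one chord joins $C_z$ to $H$, and
all such chords have their over-end in $C_z$. This contradicts lemma \ref{bal}.

Hence $J$ contains all over-ends. Its initial point is itself an over-end, because the
first chord of an admissible pair is descending. So $S$ contains the chord with the first
over-end after the base point. This holds for every component, and therefore $\Gamma$ has
only one.
\end{proof}

\begin{corr}
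Among the prime positive diagrams with $c\ge3$ crossings, the minimum of $v_2$ is
$\lceil c/2\rceil-1$, and the minimum of $v_3$ is $8\lceil c/2\rceil-12$. A prime positive
knot $K\ne T_1,T_2$ satisfies $v_3(K)\ge4c(K)-4$.
\end{corr}

\begin{proof}
The lower bounds for diagrams follow from theorems \ref{main} and \ref{thv3}. They are
attained by the diagrams $D_n$ and $D_n'$ of example \ref{path}. For knots use
theorems \ref{knots} and \ref{thv3}, and $v_3(T_n)=2n(n+1)\ge8n$ for $n\ge3$.
\end{proof}

\begin{rem}
Conjecture 3.1 of \cite{St1} states that twist knot diagrams minimize $v_3$ among the prime
positive diagrams with $2n+1$ crossings. The minimum is $8n-4$, so the conjecture fails for
every $n\ge3$. These diagrams do minimize $v_2$.
\end{rem}

\section{Questions}\label{squ}

Conjecture 6.1 of \cite{St1} proposed a different route to a better bound. It states that
$4v_2$ is at least the number of linked pairs in any reduced positive diagram that admits no
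second reduction move. This is not true in general.

\begin{exam}
The closure of $(\sigma_1\sigma_2\sigma_3)^3$ is the $(3,4)$-torus knot, which has $v_2=5$.
The crossings $\sigma_1$ and $\sigma_3$ have valence $4$, and the crossings $\sigma_2$ have
valence $6$. So no second reduction move applies, and there are $21$ linked pairs.
\end{exam}

\begin{ques}
What is the infimum, over all prime positive diagrams, of the ratio of $v_2$ to the number of
linked pairs?
\end{ques}

We have described the equality case in theorem \ref{main}. For the following bounds we have
only given examples of equality.

\begin{ques}
Which prime positive knots satisfy $c(K)=2v_2(K)$? Which satisfy $v_2(K)=2g(K)-1$, and which
satisfy $v_3(K)=8v_2(K)-4$?
\end{ques}

\end{document}
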